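\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Pack}{\mathrm{Pack}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pinh}{P_{\mathrm{inh}}}
\newcommand{\Pown}{P_{\mathrm{own}}}

\title{The Optimal Steiner Tree Bound for Set Disjointness\\ in the Message Passing Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $k$ terminals in a network holds a subset of $[n]$, and the terminals must decide whether their sets have a common element. Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan showed that this takes $\Theta(nk)$ bits on a star, and asked about other topologies. On a general network $O(n\cdot\ST)$ bits suffice, where $\ST$ is the length of a minimum Steiner tree on the terminals. Chattopadhyay and Rudra proved a lower bound of $\Omega(n\cdot\ST/\log^2k)$.

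We prove that every network requires $\Omega(n\cdot\ST\cdot\log\log k/\log k)$ bits, and we give networks on which this many bits suffice for all $n\ge\log k$. The natural guess $\Theta(n\cdot\ST)$ is therefore false, and our bound is the best one that can be stated in terms of the Steiner tree. In the same range, we determine the complexity of each individual network up to a factor $O(\log\log k)$.
\end{abstract}

\section{Introduction}

When data is spread over a network, the cost of computing on it depends on how far information has to travel. We study this dependence for Set Disjointness. Each of $k$ \emph{terminals} in a graph holds a subset of $[n]$, nodes exchange messages along edges, and the task is to decide whether the intersection of all $k$ sets is empty. Let $\CC_n$ denote the total communication that a bounded-error randomized protocol needs.

Braverman, Ellen, Oshman, Pitassi and Vaikuntanathan~\cite{BEOPV} proved an $\Omega(nk)$ lower bound for the star, also called the coordinator model, and left general topologies for future work. In general one can pass running intersections up a minimum Steiner tree on the terminals. If this tree has length $\ST$, the cost is $O(n\cdot\ST)$. Chattopadhyay and Rudra~\cite{CR} showed that $\CC_n=\Omega(n\cdot\ST/\log^2k)$, which to our knowledge is the best previous bound. It is tempting to expect that both logarithms can be removed. Our main theorem says exactly how much can be removed.

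\begin{theorem}\label{thm:main}
For every network with $k\ge4$ terminals and every $n\ge1$,
\[
\CC_n=\Omega\Big(n\cdot\ST\cdot\frac{\log\log k}{\log k}\Big).
\]
This is optimal. For every power of two $k\ge4$ there is a tree with $k$ terminals and $\ST=k\log k$ on which $\CC_n=O(nk\log\log k)$ for all $n\ge\log k$.
\end{theorem}

A different parameter follows the complexity more closely than $\ST$ does. Let $K$ be the set of terminals and $d$ the shortest-path metric, and put
\[
\Pack=\max_{K'\subseteq K,\ |K'|\ge2}\ \sum_{v\in K'}d(v,K'\setminus\{v\}).
\]
The sum is the remote-pseudoforest objective from the study of dispersion problems~\cite{CH,MN}.

\begin{theorem}\label{thm:pack}
For every network with $k\ge4$ terminals and every $n\ge1$,
\[
\Omega(n\cdot\Pack)\le\CC_n\le O\big((n+\log k)\cdot\Pack\cdot\log\log k\big).
\]
\end{theorem}

For $n\ge\log k$ both sides are attained: the left by the star, and the right by the tree of Theorem~\ref{thm:main}.

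\paragraph{Earlier work on message passing.}
The study of randomized communication on arbitrary graphs was begun by Chattopadhyay, Radhakrishnan and Rudra~\cite{CRR}, and we use the model of~\cite{CRR,CR}. The bound of~\cite{CR} grows moats around clusters of terminals and applies the star bound of~\cite{BEOPV} to one layer of clusters at a time. We use moats too, but with one input distribution that is hard for most layers simultaneously. Ros\'en and Urrutia~\cite{RU} proved an $\Omega(nk)$ bound for the asynchronous complete network when $n=\Omega(k)$. Round complexity on general graphs is studied in~\cite{CLLR}.

\paragraph{Sources of the techniques.}
The lower bound in Theorem~\ref{thm:pack} is a weighted form of the argument of~\cite{BEOPV}, which builds on~\cite{BJKS}. The main new ingredients are in the lower bound of Theorem~\ref{thm:main}: a two-party lemma about when a protocol can stop, and a way of carrying its conclusion between the modes of a hard distribution. The first half of the proof of that lemma adapts a conditioning argument of Braverman, Rao, Weinstein and Yehudayoff~\cite{BRWY}. Our protocol combines standard tools, namely nested nets~\cite{Christ} and coding with side information~\cite{SW,Orlitsky}.

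\paragraph{What remains open.}
We do not have a formula that gives $\CC_n$ up to a constant factor on every individual network. We do not show that Theorem~\ref{thm:main} is optimal for $n<\log k$. Its lower bound is proved in the synchronous model of~\cite{CR}, and we make no claim about asynchronous protocols on general graphs.

\paragraph{Organization of the Paper.}
Section~\ref{sec:overview} is an informal overview, and Section~\ref{sec:prelim} contains definitions and basic facts. Section~\ref{sec:pack} proves the bound $\Omega(n\cdot\Pack)$. Section~\ref{sec:stop} proves the two-party lemma, and Section~\ref{sec:lower} uses it for the main lower bound. Section~\ref{sec:upper} gives the protocol.

\section{Overview: Why is the Steiner Tree Not the Answer?}\label{sec:overview}

\paragraph{Saving on the Steiner tree.}
Take a complete binary tree with terminals at the leaves, and let the edge lengths double at each level on the way up. Every level then has total length $k$. The intersection of the sets below a node shrinks as the node moves towards the root, and it can lose only $n$ elements in all. So the intersections at two siblings typically differ in about $\eps n$ elements, where $\eps=1/\log k$. A leaf representing one sibling can convey its set to a leaf representing the other in $O(\eps\log(1/\eps)\,n)$ bits. This gives the factor $\log\log k/\log k$.

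\paragraph{Choosing the distribution.}
As in~\cite{BEOPV}, each coordinate is either easy or hard. In a hard coordinate the zeros are confined to one or two random clusters, and the protocol has to search for them. In an easy coordinate zeros are plentiful, but each cluster is filled with ones with probability $\eps$. We want to show that these rare clusters must be recognized with error $\eps^{\Omega(1)}$, which costs $\Omega(\eps\log(1/\eps))$ bits per coordinate.

\paragraph{Accounting for the decision to stop.}
Information about the inputs does not seem to capture the factor $\log(1/\eps)$. Suppose that each terminal holding a zero contributes a private random bit, the tree computes the parity of these bits, and this is repeated until the parity is $1$. On a coordinate that contains a zero, the number of repetitions is geometric whatever the input is, and very little is revealed across any cut. However, the moment of stopping is a fresh random event that everyone must be told about, and a real protocol pays for this. Our two-party lemma shows that a protocol which cannot pay must examine nearly all clusters closely, on a constant fraction of the hard coordinates. We then show that it does the same on easy coordinates, where close examination is expensive.

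\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are to base $2$. Terminal $v$ holds $X^v\in\{0,1\}^n$. For $S\subseteq K$ we write $X^S$ for the inputs in $S$, $X^S_j$ for their $j$-th coordinates, and $X^S_{<j}$ for the earlier coordinates. The all-ones vector is $\one$. The index $J$ is uniform in $[n]$ and independent of the input and the coins. We write $\Delta$ for the diameter of $K$, so that $\Pack\ge2\Delta$.

\paragraph{Model of computation.}
A network is a connected graph with positive edge lengths, and sending a bit over an edge costs its length. (Integer lengths can be replaced by paths of unit edges.) A protocol runs for a bounded number of synchronous rounds and uses public coins $\omega$. In each round, each node decides from its own view on which edges it sends a bit and on which it expects one. The two ends of an edge must always agree, so silence carries no information. A node chosen by the protocol outputs the answer, which must be correct with probability at least $2/3$ on every input. We let $\CC_n$ be the least possible expected cost on a worst-case input.

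\paragraph{Cuts and moats.}
Fix a protocol and an input distribution, and let $U$ be a set of nodes with terminals both inside and outside it. The transcript $\Pi^U$ lists the bits that cross the boundary of $U$, with their edges, directions and rounds, followed by the answer. Let $c_U$ be the expected number of crossing bits.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item[(a)] For fixed coins, the inputs with $\Pi^U=\tau$ form a product $\mathcal A_\tau\times\mathcal B_\tau$ of a set of inside inputs and a set of outside inputs. The coins, $\Pi^U$ and the inputs on one side determine everything that nodes on that side send and receive.
\item[(b)] $c_U\ge1/3$.
\item[(c)] The entropy of $\Pi^U$, given the coins and the inputs on either side, is at most $c_U+1\le4c_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by induction on the rounds.

For (b), suppose that for some coins nothing crosses on one input. Then nothing crosses on any input, since we can change one side at a time, and the unchanged side neither sends nor expects anything. For such coins the answer ignores the side that does not contain the output node. Comparing the all-ones input with one where a terminal on that side holds the empty set, we see that these coins have probability at most $2/3$.

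For (c), one side can be simulated from the list of its incoming bits, and the simulation knows when to read the next bit. These lists, followed by the answer, form a prefix-free code for $\Pi^U$.
\end{proof}

\begin{lemma}[Moats]\label{lem:moat}
Let $K'\subseteq K$, and let $\cF$ be a family of nonempty proper subsets of $K'$. Give each $S\in\cF$ an interval $I_S\subseteq[0,\infty)$ of length $w_S>0$. Suppose that $d(S,K'\setminus S)>2r$ for all $r\in I_S$, and that distinct sets whose intervals meet are disjoint. Then there are node sets $U_S$ with $U_S\cap K'=S$, disjoint for disjoint $S$, such that $\sum_Sw_Sc_{U_S}$ is at most twice the expected cost.
\end{lemma}
\begin{proof}
For $r\in I_S$ let $U_r(S)=\{u:d(u,S)\le r\}$. These sets have the stated intersection and disjointness properties. For given $r$, a node $u$ lies in at most one of them, and in that case $d(u,S)=d(u,K')$. An edge of length $\ell$ at $u$ can leave that set only if $d(u,K')\le r<d(u,K')+\ell$. Hence $\sum_S\int_{I_S}c_{U_r(S)}\,dr$ is at most twice the expected cost. Choose the best $r$ for each $S$.
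\end{proof}

\paragraph{Information theory.}
We use the chain rule, the joint convexity of the divergence $\KL$, Pinsker's inequality, and the bound
\begin{equation}\label{eq:kl}
\KL(\mu\|\mu')\ge\mu(E)\log\frac1{\mu'(E)}-1\qquad\text{for every event }E.
\end{equation}
The Hellinger distance $h$ is the metric given by $h^2(\mu,\mu')=1-\sum_o\sqrt{\mu(o)\mu'(o)}$. If a bit $B$ takes each value with probability at least $1/3$, then the laws of a variable $O$ given $B=0$ and given $B=1$ satisfy $h^2=O(I(B;O))$. Our direct sum arguments take the following form.

\begin{lemma}\label{lem:test}
Let $W_1,\dots,W_n$ be i.i.d.\ and independent of $\omega$, let $V_j$ be a fixed function of $W_j$, and let $T$ be any variable such that $J$ is independent of $(W,\omega,T)$. Put $O=(J,\omega,T,V,W_{>J})$. Let $\cE\subseteq\cE'$ be events determined by $W_J$ and $V_J$ respectively, with $\Pr[\cE\mid V_J]$ constant on $\cE'$. Then
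\[
\Pr[\cE]\cdot\KL\big((O\mid\cE)\,\big\|\,(O\mid\cE')\big)\le\tfrac1n\,I(W;T\mid V,\omega).
\]
The same holds with $W_{<J}$ in place of $W_{>J}$.
\end{lemma}
\begin{proof}
By the chain rule and independence, the right side equals $I(W_J;O\mid V_J)$. By convexity this is at least $\sum_v\Pr[\cE,V_J=v]\,\KL\big((O\mid\cE,V_J=v)\,\|\,(O\mid V_J=v)\big)$. That sum equals the left side, because $O$ contains $V_J$, and $V_J$ has the same law given $\cE$ as given $\cE'$.
\end{proof}

\section{The Packing Lower Bound}\label{sec:pack}

We follow~\cite{BEOPV}, with weights. We also force a zero in the easy mode, as in~\cite{RU}, so that no relation between $n$ and $k$ is needed.

\begin{proposition}\label{prop:pack}
$\CC_n=\Omega(n\cdot\Pack)$.
\end{proposition}
\begin{proof}
Let $K'$ attain $\Pack$, and put $\rho(v)=d(v,K'\setminus\{v\})/\Pack$. We have $\rho(v)\le1/2$, since otherwise $v$ and its nearest neighbor would be a better choice of $K'$. Terminals outside $K'$ hold $\one$. For each coordinate $j$ independently, draw $\Gamma_j=(M_j,Z_j)$, where $M_j$ is easy or hard with equal probability and $Z_j\sim\rho$ is independent of $M_j$. Terminal $Z_j$ gets $0$. The others in $K'$ get independent fair bits in the easy mode and ones in the hard mode.

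Apply Lemma~\ref{lem:moat} to the singletons of $K'$, with intervals $[0,d(v,K'\setminus\{v\})/2)$. Write $\Pi^v$ and $c_v$ for the resulting transcripts and costs. It suffices to prove $\sum_v\rho(v)c_v=\Omega(n)$.

Let $O^v=(J,\omega,\Pi^v,X^v_{<J},\Gamma_{>J})$. The chain rule and Lemma~\ref{lem:cut} give
\begin{align*}
I(X^v_J;O^v\mid\Gamma_J)&\le\tfrac1nI(X^v;\Pi^v\mid\Gamma,X^{K\setminus\{v\}},\omega)\le4c_v/n,\\
I(\Gamma_J;O^v\mid X^v_J)&\le\tfrac1nI(\Gamma;\Pi^v\mid X^v,\omega)\le4c_v/n.
\end{align*}
Let $\mu_x$ be the law of the tuple $(O^u)_{u\in K'}$ when coordinate $J$ is replaced by $x\in\{0,1\}^{K'}$. The inputs are independent given $\Gamma$, so Lemma~\ref{lem:cut}(a), applied to one terminal at a time, gives a factorization
\begin{equation}\label{eq:box}
\mu_x(o)=\beta(o)\prod_u\alpha^u_{x_u}(o^u).
\end{equation}

Fix $v\ne z$. Let $\pi_{x,M}$ be the law of $O^v$ when $v$ holds the bit $x$ at $J$, and the other bits at $J$ are drawn according to mode $M$ with $Z_J=z$. By~\eqref{eq:box} it has the form $\alpha^v_x\beta_M$. The inequality $\sqrt{\beta_{\rm easy}\beta_{\rm hard}}\le(\beta_{\rm easy}+\beta_{\rm hard})/2$ and the triangle inequality give
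\[
h^2(\pi_{0,\rm hard},\pi_{1,\rm hard})\le2h^2(\pi_{0,\rm easy},\pi_{1,\rm hard})\le4h^2(\pi_{0,\rm easy},\pi_{1,\rm easy})+4h^2(\pi_{1,\rm easy},\pi_{1,\rm hard}).
\]
Let $\bar e_z$ and $\bar e_{vz}$ be the vectors with zeros exactly at the indicated terminals. By~\eqref{eq:box}, the left side equals $h^2(\mu_{\bar e_{vz}},\mu_{\bar e_z})$. The two information bounds control the two terms on the right, on average over $z$. Thus
\[
\sum_{z\ne v}\rho(z)\,h^2(\mu_{\bar e_{vz}},\mu_{\bar e_z})=O(c_v/n).
\]

Finally, \eqref{eq:box} implies $h(\mu_{\bar e_v},\mu_{\bar e_z})=h(\mu_{\one},\mu_{\bar e_{vz}})$, and this is $\Omega(1)$ because the correct answers differ. So $h^2(\mu_{\bar e_{vz}},\mu_{\bar e_z})+h^2(\mu_{\bar e_{vz}},\mu_{\bar e_v})=\Omega(1)$. Sum over $v\ne z$ with weights $\rho(v)\rho(z)$, whose total is at least $1/2$.
\end{proof}

\section{A Two-Party Stopping Lemma}\label{sec:stop}

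Alice and Bob share a random variable $\Psi$, which determines a set $\Lambda\subseteq[n]$ of \emph{live} coordinates. Given $\Psi$, the pairs $\xi_j=(x_j,y_j)$ for $j\in\Lambda$ are independent and uniform in $\{00,01,10\}$. Alice holds $x$ and Bob holds $y$. Each also has private randomness, and these two sources and $\xi$ are independent given $\Psi$. They run a protocol whose transcript $\Pi$ includes an answer, ``disjoint'' or ``intersecting''. Let $F\subseteq\Lambda$ be a set determined by $\Psi$ and $\Pi$.

For $st\in\{0,1\}^2$, let $P_{st}$ be the experiment in which we condition on $J\in\Lambda$ and set $\xi_J=st$. Think of $F$ as the set of coordinates at which neither player has certified holding a one. The lemma says that if $F$ has small entropy, then a correct protocol cannot stop with $F$ large.

\begin{lemma}[Stopping lemma]\label{lem:stop}
Let $0<\theta\le1$ and $\eta\ge0$. Suppose that every event $E\subseteq\{J\in F\}$ determined by $(\Psi,J,\xi_{-J},\Pi)$ satisfies
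\begin{equation}\label{eq:hyp}
P_{00}(E)\ge\theta\max\{P_{10}(E),P_{01}(E)\}-\eta.
\end{equation}
Put $\zeta=\sqrt{H(F\mid\Psi)/\E|\Lambda|}$. Then
\[
P_{00}(J\in F)\le8P_{11}(\mathrm{disjoint})+O\big(\theta^{-2}(\eta+\zeta+P_{00}(\mathrm{intersecting}))\big).
\]
\end{lemma}
\begin{proof}
We first show that $F$ can be treated as a public coin. We then examine the resulting protocol on the input $11$.

\emph{Making $F$ public.}
Work in the uniform mixture of $P_{00},P_{01},P_{10}$. Choose two independent uniform sizes in $\{0,\dots,\lceil|\Lambda|/2\rceil-1\}$. Choose uniformly random disjoint sets $\Lambda_A,\Lambda_B\subseteq\Lambda\setminus\{J\}$ of these sizes. Let $R$ consist of $\Psi,J,\Lambda_A,\Lambda_B$, the bits $x_j$ for $j\notin\Lambda_A\cup\{J\}$, and the bits $y_j$ for $j\notin\Lambda_B\cup\{J\}$. Then $R$ is independent of $\xi_J$. Given $R$ and any value of $\xi_J$, the two players' data are independent. So, as laws of $(R,F,\Pi)$,
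\begin{equation}\label{eq:rect}
P_{00}P_{11}=P_{01}P_{10}\quad\text{pointwise.}
\end{equation}

Let $\Pi_t$ be the $t$-th message; we may assume that the players alternate. We claim that
\begin{equation}\label{eq:brwy}
I(F;y_J\mid x_J,R)+\sum_{t\text{ of Alice}}I(\Pi_t;y_J\mid x_J,R,F,\Pi_{<t})\le4\zeta^2.
\end{equation}
Fix $\Psi$ and $\Lambda_A$, and order $\Lambda'=\Lambda\setminus\Lambda_A$ at random. We may generate $J$ and $\Lambda_B$ by choosing a position for $J$ and letting $\Lambda_B$ be the elements after it. Each position has probability at most $2/|\Lambda|$. The conditioning $(x_J,R)$ then consists of $C=(x_{\Lambda'},y_{\Lambda_A})$ and the bits of $y_{\Lambda'}$ before $J$. By the chain rule, the left side of~\eqref{eq:brwy} is at most $2/|\Lambda|$ times
\[
I(F;y_{\Lambda'}\mid C)+\sum_{t\text{ of Alice}}I(\Pi_t;y_{\Lambda'}\mid C,F,\Pi_{<t}).
\]
Alice's message is independent of $y_{\Lambda'}$ given $C$ and $\Pi_{<t}$. So the $t$-th summand is at most $I(\Pi_t;F\mid C,y_{\Lambda'},\Pi_{<t})$, and these terms add up to at most the entropy of $F$ given the fixed value of $\Psi$. The first term obeys the same bound. Conditioning on $J\in\Lambda$ weights $\Psi$ by $|\Lambda|/\E|\Lambda|$, so averaging proves~\eqref{eq:brwy}. The symmetric bound holds for Bob.

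Define a protocol $Q$ on one-bit inputs as follows. Its public coin is a pair $(R,F)$ drawn from $P_{00}$. On input $s$, Alice draws each of her messages from the conditional law of $\Pi_t$ given $x_J=s$, $R$, $F$ and $\Pi_{<t}$ (arbitrarily, if this is undefined). Bob does likewise. Let $Q_{st}$ be the law of $(R,F,\Pi)$ on input $st$.

By the first term of~\eqref{eq:brwy} and its analogue for Bob, the laws of $(R,F)$ under $P_{00},P_{01},P_{10}$ are within $O(\zeta)$ of each other in total variation. The two sums over $t$ together equal the average divergence of $P_{st}$ from $Q_{st}$ conditioned on $(R,F)$. By Pinsker's inequality, $P_{st}$ and $Q_{st}$ are within $O(\zeta)$ in total variation for each $st\ne11$.

\emph{Running $Q$ on the input $11$.}
Given the public coin, a prefix of the transcript has $Q_{st}$-probability $\alpha_s\beta_t$, where $\alpha_s$ and $\beta_t$ are the products of Alice's and Bob's transition probabilities. Call the prefix \emph{good} if $\alpha_0\ge\theta\alpha_1/2$ and $\beta_0\ge\theta\beta_1/2$. The empty prefix is good.

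Let $E$ be the set of outcomes with $J\in F$ whose first bad prefix ends with a message of Alice. At that prefix $\alpha_0<\theta\alpha_1/2$, while $\beta_0\ge\theta\beta_1/2$ still holds. Summing over these prefixes,
\[
Q_{00}(E)\le\tfrac\theta2Q_{10}(E)\qquad\text{and}\qquad Q_{11}(E)\le\tfrac2\theta Q_{10}(E).
\]
Hypothesis~\eqref{eq:hyp} applies for each choice of $\Lambda_A,\Lambda_B$, and it gives $Q_{00}(E)\ge\theta Q_{10}(E)-\eta-O(\zeta)$. Hence $Q_{11}(E)=O(\theta^{-2}(\eta+\zeta))$, and the same holds with Bob in place of Alice. The event $J\in F$ depends only on the public coin, so $Q_{11}(J\in F)=P_{00}(J\in F)$. Therefore the good complete outcomes have $Q_{11}$-mass at least $P_{00}(J\in F)-O(\theta^{-2}(\eta+\zeta))$.

On good outcomes, $Q_{11}$ is at most $4\theta^{-2}$ times each of $Q_{00},Q_{01},Q_{10}$. Discard those at which $P_{10}<Q_{10}/2$, or $P_{01}<Q_{01}/2$, or $P_{00}>2Q_{00}$, or the answer is ``intersecting''. This removes $Q_{11}$-mass $O(\theta^{-2}(\zeta+P_{00}(\mathrm{intersecting})))$. At every remaining outcome the answer is ``disjoint'', and~\eqref{eq:rect} together with $Q_{00}Q_{11}=Q_{01}Q_{10}$ gives $P_{11}\ge Q_{11}/8$. Summing over these outcomes completes the proof.
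\end{proof}

\section{The Steiner Tree Lower Bound}\label{sec:lower}

Since $\Pack\ge2\Delta\ge2\ST/k$, Proposition~\ref{prop:pack} handles bounded $k$. From now on $k$ is large, and $o(1)$ refers to $k\to\infty$. Put
\[
L=\log k+3,\qquad\eps=\frac1{2L},\qquad\gamma=10^{-4}\,\eps\log\frac1\eps.
\]
Let $m$ be the largest power of two with $m\le\eps^{-1/20}$, and let $b=m^6$. Then $\gamma=O(m^{-20}\log m)$ and $b=o(\sqrt L)$.

\subsection{Clusters, Blocks and the Hard Distribution}

\paragraph{Clusters.}
A \emph{cluster of level $i$} is a connected component of the graph on $K$ that joins terminals at distance at most $2^{i+1}$. Let $i_0$ be the largest integer with $2^{i_0+1}\le\Delta/(2k)$, and let $\cF$ be the family of all clusters of levels $i\ge i_0$ other than $K$. If $i$ is the highest level of $S$, put $I_S=[2^{i-1},2^i)$ and $w_S=2^{i-1}$. This family satisfies the hypotheses of Lemma~\ref{lem:moat}. Any two members are nested or disjoint, and each non-minimal member is partitioned by at least two children. A chain has at most $L$ members and total weight at most $\Delta$.

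Let $w=\sum_Sw_S$. The minimum spanning tree of $(K,d)$ has length $\int_0^\infty(N(t)-1)\,dt$, where $N(t)$ is the number of components at distance threshold $t$. This integral is at most $\Delta/2+8w$, and it is at least $\ST\ge\Delta$. Hence $w\ge\ST/16$.

If $\Delta\ge w/\sqrt L$, then Proposition~\ref{prop:pack} already gives $\Omega(n\cdot\ST/\sqrt L)$, which is more than we need. So assume $\Delta<w/\sqrt L$.

\paragraph{Blocks.}
Call $S$ \emph{heavy} if $S$ and its subsets in $\cF$ have total weight more than $w/(4b)$. The heavy sets lie on at most $4b$ chains, so their weight is at most $4b\Delta=o(w)$. The other sets form trees of weight at most $w/(4b)$ each. Greedily group these trees into $b$ \emph{blocks}, each of weight between $w/(2b)$ and $3w/(4b)$. Some tree is left over, so some terminal $v_0$ belongs to no block.

Assign half the blocks to side $A$ and half to side $B$. Each side has weight at least $w/4$. Let $\rho_A$ and $\rho_B$ choose a cluster of the corresponding side with probability proportional to its weight. Each block has probability at most $3/b$.

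Index the blocks by vectors $g\in\mathbb F_2^{\log b}$. A \emph{label} $a$ is one of the $2b$ affine functions $\mathbb F_2^{\log b}\to\mathbb F_2$. For a uniform label, the values $a(g)$ are pairwise independent fair bits. We write $a(S)$ for the value at the block containing $S$.

\paragraph{The distribution.}
For $S\in\cF$, mark $S$ and each of its subsets in $\cF$ independently with probability $\eps$, and give a one to exactly the terminals that lie in a marked set. Let $\eps_S$ be the probability that the result is $\one$, and let $\nu_S$ be its law conditioned on not being $\one$. By induction $\eps\le\eps_S\le2\eps$, because $\eps+(2\eps)^2\le2\eps$.

For each coordinate $j$ we make the following independent choices.
\begin{itemize}
\item The mode $M_j$ is ``hard'' with probability $1/2$, and is otherwise a uniform label.
\item The pair $\xi_j$ is uniform in $\{00,01,10\}$.
\item The cluster $Z^A_j$ is drawn from $\rho_A$, together with a pattern drawn from $\nu_{Z^A_j}$. The same is done for $Z^B_j$.
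\item For each block $g$, the variable $\Sigma^g_j$ consists of a fair on/off switch and a marking of each cluster of $g$ with probability $\eps$.
\end{itemize}
Let $\Gamma_j$ denote the first three items. If $M_j$ is hard, all terminals hold $1$, except that $Z^A_j$ holds its pattern if the first bit of $\xi_j$ is $0$, and $Z^B_j$ holds its pattern if the second bit is $0$. If $M_j$ is a label $a$, we call the coordinate \emph{easy}. Then a terminal of block $g$ holds $1$ exactly when $a(g)=1$, or the switch is on, or the terminal lies in a marked cluster. Outside the blocks, $v_0$ holds $0$ and the rest hold $1$. Every input in the support is disjoint.

\paragraph{Reducing the error.}
Fix a protocol, and take the sets $U_S$ from Lemma~\ref{lem:moat} for this distribution. For the analysis, run independent copies of the protocol. Answer ``disjoint'' as soon as that answer leads by $7$, and answer ``intersecting'' if this has not happened after a large fixed number of copies. By the standard bounds for a biased random walk, the error is at most $2^{-7}$ on intersecting inputs. On disjoint inputs the error can be made at most $m^{-7}$, and the expected number of copies is at most $21$.

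Let $\Pi^S$ be the concatenation of the transcripts $\Pi^{U_S}$ of the copies. Each of them contains its answer, so Lemma~\ref{lem:cut}(a) still holds. By Wald's identity and the proof of Lemma~\ref{lem:cut}(c), both $H(\Pi^S\mid X^S,\omega)$ and $H(\Pi^S\mid X^{K\setminus S},\omega)$ are at most $84c_{U_S}$. Call $S$ \emph{cheap} if both entropies are at most $\gamma n$.

\begin{proposition}\label{prop:core}
On at least one side, the cheap clusters carry less than half of the weight.
\end{proposition}

This implies the lower bound in Theorem~\ref{thm:main}: by Lemma~\ref{lem:moat}, the cost is at least $\frac12\cdot\frac w8\cdot\frac{\gamma n}{84}=\Omega(n\cdot\ST\cdot\log\log k/\log k)$.

To prove the proposition, suppose that it fails. Let $\rho_A^*$ and $\rho_B^*$ be $\rho_A$ and $\rho_B$ conditioned on being cheap. Each block has probability at most $6/b$ under them.

\paragraph{Checked clusters.}
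Let $S$ be a cluster in block $g$. Its \emph{outside data} at $j$ is everything drawn at $j$ except the marks of $S$ and its subsets. Set $Y^S_j=\circ$ if $M_j$ is a label $a$ with $a(g)=0$, the switch of $g$ is off, and no proper superset of $S$ is marked. Otherwise set $Y^S_j=X^S_j$. The outside data determines $Y^S_j$ and all inputs outside $S$. Given the outside data and $Y^S_j=\circ$, the vector $X^S_j$ is $\one$ with probability $\eps_S$, and otherwise has law $\nu_S$.

\begin{definition}
Fix $\omega$, $X^S_{<j}$, $Y^S_{>j}$ and $\Pi^S=\tau$ at their actual values, and redraw $X^S_{>j}$ from its law given $Y^S_{>j}$. Let $\alpha_1$ be the probability that $X^S\in\mathcal A_\tau$ when $X^S_j$ is set to $\one$. Let $\alpha_0$ be this probability when $X^S_j$ is drawn from $\nu_S$. We say that $S$ is \emph{checked at $j$} if $\alpha_0\le\alpha_1/m$.
\end{definition}

Whether $S$ is checked at $j$ depends only on $(\omega,\Pi^S,X^S_{<j},Y^S_{>j})$. Now fix $\omega$, $X^S_{<j}$, the outside data at all other coordinates, and the inputs outside $S$ at $j$. Write $\Pr_1$ and $\Pr_0$ for the experiments with $X^S_j=\one$ and $X^S_j\sim\nu_S$. By Lemma~\ref{lem:cut}(a), a transcript consistent with the outside inputs has probability $\alpha_1$ and $\alpha_0$ respectively. So for every event $E$ determined by $\Pi^S$,
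\begin{equation}\label{eq:check}
\Pr\nolimits_0[S\text{ checked}]\le\frac1m,\qquad\Pr\nolimits_0[E]\ge\frac1m\Pr\nolimits_1[E,\ S\text{ unchecked}].
\end{equation}

\subsection{Step I: many hard coordinates are checked almost everywhere}

Let $f^A_j$ be the $\rho_A^*$-measure of the clusters that are unchecked at $j$, and define $f^B_j$ likewise.

\begin{lemma}\label{lem:step1}
For at least one side, $\Pr[f_J\le2/m^2\mid M_J\text{ hard}]\ge1/8$.
\end{lemma}
\begin{proof}
Sample $m^3$ clusters from each of $\rho_A^*$ and $\rho_B^*$, independently of the input and the coins. Let $F^A$ be the set of coordinates at which at least $m$ of the samples on side $A$ are unchecked, and define $F^B$ likewise. By Chernoff's bound, with probability $1-e^{-\Omega(m)}$ the following holds on both sides:
\begin{equation}\label{eq:est}
J\in F^A\ \Rightarrow\ f^A_J\ge\frac1{2m^2},\qquad J\notin F^A\ \Rightarrow\ f^A_J\le\frac2{m^2}.
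\end{equation}

Fix the samples, and call a block \emph{sampled} if it contains one of them. A coordinate $j$ is \emph{live} if it is hard and neither $Z^A_j$ nor $Z^B_j$ is in a sampled block. A hard coordinate is live with probability $1-O(m^{-3})$. Let $\Psi$ consist of the coins, the set $\Lambda$ of live coordinates, $\Gamma_j$ for all $j\notin\Lambda$, and $\Sigma^g_j$ for all sampled $g$ and easy $j$. This determines $X^S$ and $Y^S$ for every sample $S$.

Alice simulates the union of the sets $U_S$ on side $A$, and Bob simulates the other nodes. At the end Alice announces $F^A$ and Bob announces $F^B$, which they can compute. Let $\Pi$ be their transcript, and let $F=F^A\cap F^B\cap\Lambda$. This is the setting of Section~\ref{sec:stop}; each player's private randomness is the remaining data of that player's side. The samples are cheap, so $H(F\mid\Psi)\le2m^3\gamma n$. Also $\E|\Lambda|\ge n/4$, and hence $\zeta=O(\sqrt{m^3\gamma})=o(m^{-6})$.

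We verify~\eqref{eq:hyp}. Let $E\subseteq\{J\in F\}$ be determined by $(\Psi,J,\xi_{-J},\Pi)$, and let $S$ be a cluster in an unsampled block of side $A$. Compare $P_{10}$ with $P_{00}$ conditioned on $Z^A_J=S$. As far as the inputs are concerned, these experiments differ only in that $X^S_J$ is $\one$ in the first and has law $\nu_S$ in the second. The data fixed in~\eqref{eq:check} determines $\Psi$ and $\xi_{-J}$. Together with $\Pi^S$ it also determines $\Pi$, since every edge on the boundary of Alice's region or of a sample's region has an endpoint outside $U_S$. Therefore
\[
P_{00}(E\mid Z^A_J=S)\ge\tfrac1m\,P_{10}(E,\ S\text{ unchecked at }J).
\]
Average over $S$ drawn from $\rho_A$ conditioned on the unsampled blocks. When $f^A_J\ge1/(2m^2)$, the unchecked clusters have measure at least $1/(4m^2)-3m^3/b\ge1/(8m^2)$ under this law. The same argument applies on side $B$. Thus~\eqref{eq:hyp} holds with $\theta=1/(8m^3)$, where $\eta$ is the sum of the $P_{10}$- and $P_{01}$-probabilities that~\eqref{eq:est} fails. These two experiments arise by conditioning on events of constant probability, so $\eta$ has mean $e^{-\Omega(m)}$ over the samples.

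Under $P_{11}$ the sets intersect, and under $P_{00}$ they are disjoint. Lemma~\ref{lem:stop} now gives $P_{00}(J\in F)\le1/16+o(1)$, on average over the samples. By~\eqref{eq:est},
\[
\Pr\big[\min(f^A_J,f^B_J)\le2/m^2\ \big|\ M_J\text{ hard},\ \xi_J=00\big]\ge15/16-o(1).
\]
One side accounts for half of this probability, and $\xi_J=00$ has probability $1/3$. Since $15/96>1/8$, the lemma follows.
\end{proof}

\subsection{Step II: moving to the easy coordinates}

Take the side given by Lemma~\ref{lem:step1}. Draw $S_0,\dots,S_m$ independently from its distribution $\rho^*$, conditioned on lying in distinct blocks. That condition has probability $1-O(m^2/b)$. Below, $\E$ is the expectation over this tuple. Write $S=S_0$, and define two events:
\begin{itemize}
\item $D_a$, for a label $a$: every $S_i$ with $i\ge1$ and $a(S_i)=1$ is checked at $J$;
\item $N$: the cluster $S$ is not checked at $J$.
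\end{itemize}
Let $\cM$ be the event that $M_J$ is a label $a$ with $a(S)=0$, and on $\cM$ write $D=D_{M_J}$. We have $\Pr[\cM]=1/4$. Given $\cM$, the value $Y^S_J$ is $\circ$ or $\one$, is independent of the label, and equals $\circ$ with probability between $1/4$ and $1/2$.

There are two ways for $S$ to hold all ones on $\cM$: it can inherit them from above, or produce them on its own. Accordingly put
\[
\Pinh=\Pr[\,\cdot\mid\cM,\ Y^S_J=\one],\qquad\Pown=\Pr[\,\cdot\mid Y^S_J=\circ,\ X^S_J=\one].
\]
The first conditioning event has probability at least $1/8$, and the second at least $\eps/16$.

\begin{lemma}\label{lem:step2}
$\E\Pinh(D)\ge1/8-o(1)$ and $\E\Pinh(D\cap N)=O(1/m)$.
\end{lemma}
\begin{proof}
We first prove the same bounds for $D_a$ conditioned on $M_J$ being hard, where $a$ is an independent uniform label with $a(S)=0$. By Lemma~\ref{lem:step1}, all of $S_1,\dots,S_m$ are checked with probability at least $\frac18(1-2/m)-o(1)$. This gives the first bound.

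For the second, let $a$ be uniform among all labels, which changes the bound by at most a factor $2$. Let $E_i$ be the event that $S_i$ is unchecked and $a$ vanishes on every other unchecked member of the tuple. Then $E_0=D_a\cap N$. Fix the tuple and the execution, and suppose that $u\ge1$ members are unchecked. By the second moment method, $u-1$ pairwise independent fair bits all vanish with probability at most $1/u$. Hence $\sum_i\Pr_a[E_i]\le1$. The tuple is exchangeable, so $\Pr[E_0]\le1/(m+1)$.

Now fix the tuple and a label $a$ with $a(S)=0$. Let $\mathcal S$ consist of $S$ and those $S_i$ with $a(S_i)=1$. Apply Lemma~\ref{lem:test}, where $W_j$ is all the data at $j$, $V_j$ is the input of the clusters in $\mathcal S$ at $j$, and $T$ is the tuple of their transcripts. These clusters are cheap, so the right side is at most $(m+1)\gamma$. The observation $O$ determines $D_a$ and $N$. Take $\cE'=\{V_J=\one\}$, and take $\cE$ to be either
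\[
\{M_J\text{ hard},\ V_J=\one\}\qquad\text{or}\qquad\{M_J=a,\ Y^S_J=\one\}.
\]
Both events lie in $\cE'$ and have probability $\Omega(1/b)$. By Pinsker's inequality, the two conditional laws of $O$ are within $O(\sqrt{m\gamma b})=o(1/m)$ of each other in total variation. Also, a hard coordinate has $V_J\ne\one$ with probability $O(m/b)=o(1/m)$. Averaging over $a$ and the tuple carries both bounds over to $\Pinh$.
\end{proof}

\subsection{Step III: paying for the rare clusters}

We prove three estimates on $\Pown$ that cannot hold together. Note that $16\gamma/(\eps\log m)=0.032+o(1)$.

\paragraph{The event $D$ remains likely.}
Let $V_j$ consist of $\Gamma_j$ and the variables $\Sigma^g_j$ for the blocks of $S_1,\dots,S_m$. Let $T=(\Pi^{S_1},\dots,\Pi^{S_m})$. For any other block $g$, put $\kappa_g=I(\Sigma^g;T\mid V,\omega)/n$. The variables $\Sigma^g$ are independent given $(V,\omega)$, so
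\[
\sum_g\kappa_g\le H(T\mid V,\omega)/n\le m\gamma.
\]
Let $\kappa$ be the value for the block of $S$. Given $S_1,\dots,S_m$, each block contains $S$ with probability $O(1/b)$. Thus $\E\kappa=O(m\gamma/b)=o(\eps)$.

Apply Lemma~\ref{lem:test} with $W_j=(V_j,\Sigma^g_j)$ for the block $g$ of $S$, with $\cE'=\cM$, and with $\cE$ equal to each of the two events that define $\Pinh$ and $\Pown$. The observation determines $D$. By Pinsker's inequality, $|\Pown(D)-\Pinh(D)|=O(\sqrt{\kappa/\eps})$. Lemma~\ref{lem:step2} now gives
\begin{equation}\label{eq:one}
\E\Pown(D)\ge1/8-o(1).
\end{equation}

\paragraph{If $S$ is checked, it must send many bits.}
Apply Lemma~\ref{lem:test} in its version with $W_{<J}$. The conditioned variable at $j$ is the outside data of $S$, the variable $W_j$ adds $X^S_j$ to it, and the transcript is $\Pi^S$. The right side is at most $H(\Pi^S\mid X^{K\setminus S},\omega)/n\le\gamma$, and the observation determines $N$. Take $\cE'=\{Y^S_J=\circ\}$, and let $\cE$ be the event defining $\Pown$. The divergence in the lemma is then at most $16\gamma/\eps$. By~\eqref{eq:check}, the cluster $S$ is checked with probability at most $2\eps+1/m$ given $\cE'$. So~\eqref{eq:kl} gives
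\begin{equation}\label{eq:two}
\Pown(\text{not }N)\le\frac{16\gamma/\eps+1}{\log\big(1/(2\eps+1/m)\big)}\le0.032+o(1).
\end{equation}

\paragraph{If $S$ is left unchecked on $D$, it must receive many bits.}
Return to the variables $V_j$ and $T$ of the first estimate. Apply Lemma~\ref{lem:test} to
\[
V'_j=(V_j,X^S_j),\qquad W'_j=(V'_j,Y^S_j),\qquad T'=(T,\Pi^S).
\]
The pair $(X^S,Y^S)$ is a function of $V$ and of $\Sigma^g$ for the block $g$ of $S$. Therefore
\[
I(W';T'\mid V',\omega)\le I(X^S,Y^S;T\mid V,\omega)+H(\Pi^S\mid X^S,\omega)\le(\kappa+\gamma)n.
\]
The observation determines both $D$ and $N$. Take $\cE'=\cM\cap\{X^S_J=\one\}$, and let $\cE$ be the event defining $\Pown$. The divergence is then at most $16(\kappa+\gamma)/\eps$. The law given $\cE'$ is a mixture of $\Pinh$ and $\Pown$ in which $\Pown$ has weight at most $2\eps$. By Lemma~\ref{lem:step2}, $\E\Pr[D\cap N\mid\cE']=O(1/m)$. Averaging over the tuple by joint convexity and applying~\eqref{eq:kl}, we get
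\begin{equation}\label{eq:three}
\E\Pown(D\cap N)\le\frac{16\gamma/\eps+1+o(1)}{\log m-O(1)}\le0.032+o(1).
\end{equation}

Adding~\eqref{eq:two} and~\eqref{eq:three} gives $\E\Pown(D)\le0.064+o(1)$, which contradicts~\eqref{eq:one}. This proves Proposition~\ref{prop:core}, and with it the lower bound in Theorem~\ref{thm:main}.\qed

\section{The Upper Bound}\label{sec:upper}

We begin with a two-party subroutine. We read $t\log(en/t)$ as $0$ when $t=0$.

\begin{lemma}\label{lem:merge}
Suppose a sender holds $A\subseteq[n]$ and a receiver holds $B\subseteq[n]$, where $t=|A\triangle B|$ is not known to them. For any $0<\eta<1$ there is a public-coin protocol that always uses $O(\log(2/\eta)+t\log(en/t))$ bits and gives the receiver a set $C\supseteq A\cap B$. With probability at least $1-\eta$, we have $C=A\cap B$.
\end{lemma}
\begin{proof}
The receiver lists all subsets of $[n]$ by increasing distance from $B$. By stage $s=0,1,\dots$, the sender has supplied $2s+\lceil\log(2/\eta)\rceil$ random parities of $A$. The receiver stops as soon as one of the first $2^s$ sets matches them, and takes the first match $\hat A$. A false match has probability at most $\sum_s2^{-s}\eta/2=\eta$. There are $O(1+t\log(en/t))$ stages, and $\hat A$ comes no later than $A$ in the list, so $|B\setminus\hat A|\le t$. The receiver then sends the set $B\setminus\hat A$. The sender says which of its elements are absent from $A$, and the receiver deletes those from $B$.
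\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
The lower bound is Proposition~\ref{prop:pack}. It remains to give the protocol.

\emph{The hierarchy.}
Let $r_i=8^i\Delta/k$ for $0\le i\le\ell=\lceil\log_8k\rceil$. Let $N_{-1}=K$, and let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise distances greater than $r_i$. Then $|N_\ell|=1$. Attach each point of $N_{i-1}$ to a nearest point of $N_i$, which is within distance $r_i$. The terminals that lead to a point $v\in N_i$ form a \emph{cell of level $i$} with center $v$. They all lie within $8r_i/7$ of $v$.

The cell contains every terminal within $r_i/4$ of $v$. Indeed, the ancestor in $N_{i-1}$ of such a terminal is within $r_i/4+r_i/7<r_i/2$ of $v$. So disjoint cells of levels $i$ and $i'$ have centers more than $\max(r_i,r_{i'})/4$ apart. Write $r(Q)=r_i$ for a cell $Q$ of level $i$. Every family of pairwise disjoint cells of levels below $\ell$ satisfies
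\begin{equation}\label{eq:cells}
\sum_Qr(Q)\le4\,\Pack.
\end{equation}
For a family of one cell, this holds because $r(Q)<\Delta$.

\emph{The protocol.}
Let $A_Q$ be the intersection of the sets in the cell $Q$. First, each terminal sends its set to its center of level $0$. This costs at most $knr_0=n\Delta$.

Next consider a cell $Q$ of level $i\ge1$. List its children $Q_1,\dots,Q_s$, starting with the one that shares its center, and merge them along a balanced binary tree on this list. An interval of children is represented by the center of its first child. Two adjacent intervals are merged by Lemma~\ref{lem:merge}, with the right representative sending to the left one over a shortest path. This path has length at most $\lambda_e=2r_i$, where $e$ denotes the merge. Merges run in fixed time slots. The relaying nodes see the whole conversation, so they know when to expect a bit. The top center answers according to whether its final set is empty.

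The data of each terminal passes through at most $q=\ell\lceil\log k\rceil$ merges. Take $\eta=1/(3nq)$. Every computed set contains the corresponding true intersection. An element missing from the true intersection is missing at some terminal, and it survives only if one of at most $q$ merges fails. So each computed set has at most $1/3$ extra elements in expectation. In particular, the error probability is at most $1/3$.

\emph{The cost.}
By~\eqref{eq:cells}, applied to each level, $\sum_e\lambda_e=O(\Pack\log k)$. Let $t_e$ be the distance between the two true intersections in the merge $e$. If the two intervals meet between $Q_p$ and $Q_{p+1}$, then
\[
t_e\le|A_{Q_p}\setminus A_Q|+|A_{Q_{p+1}}\setminus A_Q|.
\]
Each child is charged at most twice. For a fixed element $j$, the cells whose intersection contains $j$ while their parent's does not are pairwise disjoint. Applying~\eqref{eq:cells} for each $j$ gives $\sum_e\lambda_et_e=O(n\cdot\Pack)$.

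The distance between the two computed sets has expectation at most $t_e+1$. Moreover $t\ln(en/t)\le t\ln\log k+n/\log k$ for all $t$. So the expected cost of the merges is
\[
O\Big(\sum_e\lambda_e\Big(\log(nq)+(t_e+1)\log\log k+\frac n{\log k}\Big)\Big)
=O\big(\Pack\cdot(\log k\cdot\log(n\log k)+n\log\log k)\big).
\]
This is $O((n+\log k)\cdot\Pack\cdot\log\log k)$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:main}]
Take the complete binary tree whose $k$ leaves are the terminals, and give the edges between heights $h$ and $h+1$ length $2^h$. Then $\ST=k\log k$. Let $K'\subseteq K$ with $|K'|\ge2$. For $v\in K'$, consider the largest subtree that contains $v$ and no other point of $K'$. If it has $2^h$ leaves, then $d(v,K'\setminus\{v\})<4\cdot2^h$. These subtrees are disjoint, so $\Pack\le4k$. Theorem~\ref{thm:pack} gives $\CC_n=O(nk\log\log k)$ for $n\ge\log k$.
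\end{proof}

\begin{thebibliography}{99}
\bibitem{BJKS} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.
\bibitem{BEOPV} M.~Braverman, F.~Ellen, R.~Oshman, T.~Pitassi and V.~Vaikuntanathan. Tight bounds for set disjointness in the message passing model. arXiv:1305.4696; FOCS 2013.
\bibitem{BRWY} M.~Braverman, A.~Rao, O.~Weinstein and A.~Yehudayoff. Direct products in communication complexity. ECCC TR12-143; FOCS 2013.
\bibitem{CH} B.~Chandra and M.~M.~Halld\'orsson. Approximation algorithms for dispersion problems. \emph{J. Algorithms}, 38(2), 2001.
\bibitem{CLLR} A.~Chattopadhyay, M.~Langberg, S.~Li and A.~Rudra. Tight network topology dependent bounds on rounds of communication. arXiv:1608.03313; SODA 2017.
\bibitem{CRR} A.~Chattopadhyay, J.~Radhakrishnan and A.~Rudra. Topology matters in communication. ECCC TR14-074; FOCS 2014.
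\bibitem{CR} A.~Chattopadhyay and A.~Rudra. The range of topological effects on communication. arXiv:1504.06602; ICALP 2015.
\bibitem{Christ} M.~Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. \emph{Colloq. Math.}, 60/61, 1990.
\bibitem{MN} S.~Mahabadi and S.~Narayanan. Improved diversity maximization algorithms for matching and pseudoforest. arXiv:2307.04329, 2023.
\bibitem{Orlitsky} A.~Orlitsky. Interactive communication of balanced distributions and of correlated files. \emph{SIAM J. Discrete Math.}, 6(4), 1993.
\bibitem{RU} A.~Ros\'en and F.~Urrutia. A new approach to multi-party peer-to-peer communication complexity. arXiv:1901.01178; ITCS 2019.
\bibitem{SW} D.~Slepian and J.~K.~Wolf. Noiseless coding of correlated information sources. \emph{IEEE Trans. Inform. Theory}, 19(4), 1973.
\end{thebibliography}

\end{document}
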